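\documentclass[11pt]{article}
\usepackage[a4paper,totalwidth=15.6cm,totalheight=22.4cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eqdef}{\stackrel{\rm def.}{=}}
\newcommand{\pf}{\medskip\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf A sharp supersymmetry bound and a rigidity theorem\\[2mm]
for M-theory compactifications on eight-manifolds}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Using a trace inequality in the K\"ahler-Atiyah algebra, we prove that a smooth
$\AdS_3$ background of 11-dimensional supergravity with compact internal 8-manifold admits at most
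four constrained generalized Killing spinors. Thus $\cN=(s,s')$ supersymmetry requires $s,s'\leq 4$.
When $s=4$, we integrate the supersymmetry conditions completely. The warp factor is constant, the
fluxes are linear in the form-valued spinor bilinears, and the universal cover of the internal space is
one of $S^2\times CY_3$, $S^2\times S^2\times CY_2$, $S^3_\sigma\times CY_2\times\R$ and
$S^3_\sigma\times S^3_\sigma\times\R^2$, where $S^3_\sigma$ is a Berger sphere. Nothing is assumed
about isometries, $G$-structures or the chirality of the internal spinors.
\end{abstract}

\section{Introduction}

Supersymmetric compactifications of M-theory on eight-manifolds are governed by a linear system for an
internal Majorana spinor of indefinite chirality \cite{MS}. The reconstruction theorem of Babalic and
Lazaroiu \cite{BL} encodes $s$ solutions of this system as $s$ inhomogeneous differential forms, coupled by
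$s(s-1)/2$ quadratic relations. It was proposed as the starting point of a systematic study for all $s$,
but it neither says for which $s$ the system can be solved nor what the solutions are. We settle both
questions for all $s\geq 4$, for $\AdS_3$ backgrounds with compact internal space: there are no solutions
with $s\geq5$ (Theorem 1), and those with $s=4$ form four explicit families (Theorem 2).

The cases $s=1,2$ were developed further in \cite{fol,sing,land,Ashmore}. For more supersymmetry, the
strongest general result known to us is that of Haupt, Lautz and Papadopoulos \cite{HLP}: compact backgrounds
with $\cN=(s,s')$ satisfy $s+s'\leq 8$. The local forms of the solutions with $\cN=(8,0)$ and $\cN=(4,4)$
were found in \cite{LLM} and \cite{CM}. Solutions with $\cN=(4,0)$ were studied in \cite{OWY,KLMOP} by assuming a
round $S^2$ factor, and classified in \cite{KLMOP} under further assumptions which include an $\mathrm{SU}(2)$
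structure. The geometries in our list are familiar from \cite{MSW,BPS,DLR,KLMOP,Noris}. What is new is the
bound $s\leq4$, the constancy of the warp factor at $s=4$ and the completeness of the list.

After recalling the equations, we derive a pointwise inequality from the algebraic supersymmetry constraint
and translate its case of equality into differential forms. We then apply these results to compact
eight-manifolds. We end by determining all compact backgrounds with more than twelve supercharges.

\section{Warped compactifications of M-theory to $\AdS_3$}
\label{sec:2}

Let $(M,g)$ be a connected and oriented Riemannian spin 8-manifold without boundary. We consider the metric
and 4-form:
\[
\dd\tilde s^2_{11}=e^{2\Delta}(\dd s_3^2+g)~~,~~\tilde G=e^{3\Delta}(\mathrm{vol}_3\wedge f+F)~~,
\]
where $\dd s_3^2$ is the $\AdS_3$ metric of radius $1/(2\kappa)$, with $\kappa>0$. The function $\Delta$, the
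1-form $f$ and the 4-form $F$ are smooth on $M$. We work in classical supergravity, without sources.

\paragraph{Notations and conventions.}
Let $S=S^+\oplus S^-$ be the real pinor bundle of $M$, of rank 16, with its admissible scalar product $\cB$.
We identify vectors with 1-forms and the K\"ahler-Atiyah bundle $\wedge T^*M$ with $\mathrm{End}(S)$, and write the
geometric product as juxtaposition. For a positive orthonormal basis $e_1,\ldots,e_8$ we have $e_j^2=1$, and we
set $e_{ij\ldots}=e_ie_j\cdots$. The volume form $\nu=e_{1\ldots8}$ acts as $\pm1$ on $S^\pm$; it commutes with
even forms and anticommutes with odd forms. Forms of ranks $0,1,4,5,8$ are $\cB$-symmetric and the others are
antisymmetric. If $\omega^{(k)}$ denotes the rank $k$ component of $\omega$, then $\tr\,\omega=16\,\omega^{(0)}$.
A 4-form satisfies $*F=\nu F$ and $\tr F^2=16||F||^2$. Finally, $\Box=\mathrm{div}\,\mathrm{grad}$ and:
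\[
m\eqdef4\kappa~~.
\]

The constrained generalized Killing (CGK) spinor equations are \cite{MS,fol}:
\begin{equation}
\label{CGK}
D\xi=Q\xi=0~~,
\end{equation}
where $D_X=\nabla_X+A_X$, $\nabla$ is the Levi-Civita connection and:
\begin{equation}
\label{AQ}
A_X=\frac14\iota_XF+\frac14(X\wedge f)\nu+\kappa X\nu~~,~~
Q=\frac12\dd\Delta-\frac16f\nu-\frac1{12}F-\kappa\nu~~.
\end{equation}
Since $A_X$ is antisymmetric, $D$ preserves $\cB$. The Einstein equation along $\AdS_3$ reads \cite{MS,fol}:
\begin{equation}
\label{Ein}
e^{-9\Delta}\Box e^{9\Delta}+72\kappa^2=\frac32||F||^2+3||f||^2~~.
\end{equation}
We call $(M,g,\Delta,f,F)$ a {\em background} if it satisfies \eqref{Ein}. No other field equation will be assumed in
Theorems 1 and 2.

Let $s$ be the dimension of the space of solutions of \eqref{CGK} on the universal cover $\hat M$ of $M$. It is at least
the number of independent solutions on $M$. A $D$-parallel section is determined by its value at any point, so:
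\begin{equation}
\label{ker}
\dim\ker Q_p\geq s~~,~~\forall p\in M~~.
\end{equation}
The supersymmetries of opposite $\AdS_3$ chirality obey \eqref{CGK} with $\kappa$ replaced by $-\kappa$. We denote
their number on $\hat M$ by $s'$, so that there are $2(s+s')$ supercharges.

The system of \cite{BL} for $r$ spinors asks for symmetric inhomogeneous forms
$\cO_i=\frac1{16}(1+V_i+\Phi_i+Z_i+b_i\nu)$, with $V_i,\Phi_i,Z_i$ of ranks $1,4,5$, such that:
\begin{equation}
\label{BLsys}
\cO_i^2=\cO_i~~,~~\tr(\cO_i\cO_j)=\delta_{ij}~~,~~D^{\rm ad}\cO_i=Q\cO_i=0~~,~~i,j=1\ldots r~~.
\end{equation}
The images of the $\cO_i$ are mutually orthogonal $D$-invariant line bundles contained in $\ker Q$. They need not be trivial
on $M$ (see \cite{CLS}), but on $\hat M$ they have unit sections, and these solve \eqref{CGK}. Hence a solution of \eqref{BLsys}
gives $s\geq r$, and our results apply to that system as well.

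\section{An inequality for the algebraic supersymmetry constraint}
\label{sec:3}

Consider the symmetric endomorphism $U$, which preserves $S^\pm$, and the 1-forms $u,v$ given by:
\[
U\eqdef\kappa+\frac1{12}\nu F~~,~~u\eqdef\frac16f+\frac12\dd\Delta~~,~~v\eqdef\frac16f-\frac12\dd\Delta~~.
\]
We have $-\nu Q=U-\frac16f+\frac12(\dd\Delta)\nu$. In terms of chiral components, $Q\xi=0$ is therefore equivalent to:
\begin{equation}
\label{Qchiral}
U\xi^+=u\,\xi^-~~,~~U\xi^-=v\,\xi^+~~.
\end{equation}
Notice that $\tr\,U=16\kappa$. Define:
\[
\cE\eqdef\tr\,U^2+4||u||^2+4||v||^2=16\kappa^2+\frac19\left(||F||^2+2||f||^2\right)+2||\dd\Delta||^2~~.
\]
Then \eqref{Ein} takes the form:
\begin{equation}
\label{Ein2}
\Box\Delta+12||\dd\Delta||^2=\frac32\,\cE-32\kappa^2~~.
\end{equation}

Fix a point $p\in M$ and a subspace $K\subset\ker Q_p$ of dimension $r\leq8$. Choose an orthonormal basis $\xi_1,\ldots,\xi_r$ of $K$ such that
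$\cB(\xi_i,\nu\xi_j)=b_i\delta_{ij}$. Then $\cB(\xi_i^\pm,\xi_j^\pm)=\frac12(1\pm b_i)\delta_{ij}$. By normalizing the non-zero chiral
components and completing them, we obtain orthonormal bases $x_1,\ldots,x_8$ of $S^+_p$ and $y_1,\ldots,y_8$ of $S^-_p$ such that:
\begin{equation}
\label{CS}
\xi_i=\cos t_i~x_i+\sin t_i~y_i~~,~~t_i\in[0,\pi/2]~~,~~b_i=\cos 2t_i~~,~~i=1\ldots r~~.
\end{equation}
Set $\alpha_j\eqdef||Ux_j||$ and $\beta_j\eqdef||Uy_j||$ for $j=1\ldots8$.

\paragraph{Proposition 1.} If $4\leq r\leq8$, then at the point $p$ we have:
\begin{equation}
\label{ineq}
\cE\geq32\kappa^2\,\frac{r+4}{r+8}~~.
\end{equation}
If $r=4$ and equality holds, then $Ux_j=\alpha_jx_j$ and $Uy_j=\beta_jy_j$ for all $j$, with:
\begin{equation}
\label{equality}
\alpha_i+\beta_i=\frac m3~~\mathrm{for}~~i\leq4~~,~~\alpha_j=\beta_j=\frac m3~~\mathrm{for}~~j>4~~.
\end{equation}

\pf Taking norms in \eqref{Qchiral} gives $\alpha_i\cos t_i=||u||\sin t_i$ and $\beta_i\sin t_i=||v||\cos t_i$. This implies:
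\begin{equation}
\label{prod}
\alpha_i\beta_i=||u||\,||v||~~,~~i=1\ldots r~~.
\end{equation}
Indeed, for $0<t_i<\pi/2$ we multiply the two relations. For $t_i=0$ they give $\alpha_i=||v||=0$, and for $t_i=\pi/2$ they give $\beta_i=||u||=0$.

Hence $4||u||^2+4||v||^2\geq8||u||\,||v||=\frac8r\sum_{i\leq r}\alpha_i\beta_i$. Setting $z_j=\alpha_j+\beta_j$ and $d_j=\alpha_j-\beta_j$, we find:
\begin{align*}
\cE&\geq\sum_{i\leq r}\Big(\alpha_i^2+\beta_i^2+\frac8r\alpha_i\beta_i\Big)+\sum_{j>r}(\alpha_j^2+\beta_j^2)\\
&=\sum_{i\leq r}\Big(\frac{r+4}{2r}z_i^2+\frac{r-4}{2r}d_i^2\Big)+\frac12\sum_{j>r}(z_j^2+d_j^2)~~.
\end{align*}
Since $r\geq4$, all terms in $d_j^2$ are non-negative and can be dropped. The reciprocals of the coefficients of the $z_j^2$ add up to
$\frac{2r^2}{r+4}+2(8-r)=\frac{8(r+8)}{r+4}$, so the Cauchy-Schwarz inequality gives:
\[
\cE\geq\frac{r+4}{8(r+8)}\Big(\sum_{j=1}^8z_j\Big)^2~~.
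\]
Now \eqref{ineq} follows from:
\begin{equation}
\label{trace}
\sum_{j=1}^8z_j\geq\sum_{j=1}^8\big[\cB(x_j,Ux_j)+\cB(y_j,Uy_j)\big]=\tr\,U=16\kappa~~.
\end{equation}
Suppose that $r=4$ and that equality holds. Equality in \eqref{trace} gives $Ux_j=\alpha_jx_j$ and $Uy_j=\beta_jy_j$. Equality in the
Cauchy-Schwarz step gives $z_i=4\kappa/3$ for $i\leq4$ and $z_j=8\kappa/3$ for $j>4$. The dropped terms must vanish, so $d_j=0$ for $j>4$. \epf

Combining \eqref{ineq} with \eqref{Ein2}, we obtain:

\paragraph{Corollary 1.} Let $4\leq r\leq 8$. At any point of a background where $\dim\ker Q\geq r$, we have:
\begin{equation}
\label{sub}
\boxed{\Box\Delta+12||\dd\Delta||^2\geq16\kappa^2\,\frac{r-4}{r+8}}~~.
\end{equation}

\paragraph{Remark.} The algebraic constraint was compared with \eqref{Ein} in \cite{HLP} in the special case $F=\dd\Delta=0$, in order to
exclude purely electric solutions. Corollary 1 makes such a comparison for arbitrary fluxes and warp factor.

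\section{The case of equality and its translation to forms}
\label{sec:4}

Consider a compact background for which $\Delta$ is constant and $s\geq4$. By \eqref{ker} and Corollary~1 with $r=5$, the space $\ker Q_p$ has
dimension four for every $p$. Thus $s=4$ and $K\eqdef\ker Q$ is a sub-bundle of $S$ which is locally spanned by solutions of \eqref{CGK}. Let $P$ be the
orthogonal projector onto $K$; in the notation of \eqref{BLsys}, $P=\sum_{i=1}^4\cO_i$. Equation \eqref{Ein2} gives $\cE=64\kappa^2/3$, so equality holds
in Proposition 1 at every point.

\paragraph{Proposition 2.} For such a background, we have $\sigma\eqdef||f||/m\leq1$. Setting $c\eqdef\sqrt{1-\sigma^2}$, the basis \eqref{CS} can be
ordered at each point so that:
\begin{equation}
\label{bi}
(b_1,b_2,b_3,b_4)=(c,c,-c,-c)~~,~~\alpha_i=\frac m6(1-b_i)~~,~~\beta_i=\frac m6(1+b_i)~~.
\end{equation}
At points where $f\neq0$, we also have $y_i=fx_i/||f||$ for $i\leq 4$.

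\pf Here $u=v=f/6$, so \eqref{Qchiral} reads:
\begin{equation}
\label{eig}
\alpha_i\cos t_i~x_i=\sin t_i~u\,y_i~~,~~\beta_i\sin t_i~y_i=\cos t_i~u\,x_i~~.
\end{equation}
Pairing these with $\cos t_i\,x_i$ and $\sin t_i\,y_i$ gives $\alpha_i\cos^2t_i=\beta_i\sin^2t_i$. Together with \eqref{equality}, this yields the
stated values of $\alpha_i$ and $\beta_i$. Then \eqref{prod} gives $1-b_i^2=\sigma^2$, so $\sin2t_i=\sigma$ and $b_i=\pm c$.

Let $V_i(X)=\cB(\xi_i,X\xi_i)$. If $f\neq0$, then \eqref{eig} gives $y_i=fx_i/||f||$ and hence $V_i=\sigma f/||f||=f/m$. If $f=0$, then $\xi_i$ is chiral
and again $V_i=0=f/m$. The sums $\mathbf b=\sum_ib_i=\tr(\nu P)$ and $\mathbf V(X)=\sum_iV_i(X)=\tr(XP)$ do not depend on the orthonormal basis of $K$ and are
smooth on $M$. We have shown that $\mathbf V=f/\kappa$, and it remains to prove that $\mathbf b=0$.

Let $\xi$ be a local unit solution of \eqref{CGK}, with bilinears $b=\cB(\xi,\nu\xi)$ and $V(X)=\cB(\xi,X\xi)$. We need two identities of \cite{MS}, which for constant
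$\Delta$ read:
\begin{equation}
\label{bV}
\dd b=f-4\kappa V~~,~~\dv V=8\kappa b~~.
\end{equation}
To check them, notice that $\nabla_X\xi=-A_X\xi$ gives:
\begin{align*}
\dd b(X)&=\cB(\xi,[A_X,\nu]\xi)=\tfrac12\cB(\xi,(\iota_XF)\nu\xi)+2\kappa V(X)~~,\\
\dv V&=\textstyle\sum_j\cB(\xi,[A_{e_j},e_j]\xi)=-2\cB(\xi,F\xi)-16\kappa b~~.
\end{align*}
The relations $\cB(\xi,X\nu Q\xi)=0$ and $\cB(\xi,Q\xi)=0$ give $\cB(\xi,(\iota_XF)\nu\xi)=2f(X)-12\kappa V(X)$ and $\cB(\xi,F\xi)=-12\kappa b$, which proves \eqref{bV}.

Summing \eqref{bV} over four orthonormal local solutions, we find:
\begin{equation}
\label{divf}
\dd\mathbf b=4f-4\kappa\mathbf V=0~~,~~\dv f=8\kappa^2\,\mathbf b~~.
\end{equation}
Thus $\mathbf b$ is constant, and integrating the second relation over $M$ shows that it vanishes. \epf

\paragraph{Adapted bases.} Given a positive orthonormal basis of $T_pM$ and non-negative numbers $a_1,a_2,\sigma,c$ with $a_1^2+a_2^2=\sigma^2+c^2=1$, define:
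\begin{equation}
\label{defs}
\begin{split}
&h\eqdef a_1e_{123}+a_2e_{456}~~,~~T\eqdef\nu he_8=a_1e_{4567}-a_2e_{1237}~~,\\
&J\eqdef e_{1245}~~,~~L\eqdef\nu J=e_{3678}~~,~~N\eqdef\sigma e_8+cL~~.
\end{split}
\end{equation}
Then $T$ and $N$ are commuting symmetric involutions. We say that the basis is {\em adapted} to $(P,f,F)$ if:
\begin{equation}
\label{normal}
\boxed{P=\frac14(1+T)(1+N)~~,~~f=m\sigma e_8~~,~~*F=-m(T+cL+cLT)}~~.
\end{equation}
We have $LT=-a_1e_{3458}-a_2e_{1268}$ and $JT=-a_1e_{1267}+a_2e_{3457}$. The last condition in \eqref{normal} is equivalent to $F=-m(he_8+cJ+cJT)$, that is:
\begin{equation}
\label{Fexp}
F=-m\big[a_1e_{12}\wedge(e_{38}-c\,e_{67})+a_2e_{45}\wedge(e_{68}+c\,e_{37})+c\,e_{1245}\big]~~.
\end{equation}

\paragraph{Proposition 3.} A background as in Proposition 2 has an adapted basis, with $a_1\geq a_2$, at every point.

\pf We first arrange that $y_i=e_8x_i$ for $i\leq4$, where $e_8$ is a unit vector such that $f=m\sigma e_8$. For $f\neq0$ this is part of Proposition 2. For $f=0$, the space $K$ is
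spanned by $x_1,x_2,y_3,y_4$ and $U=\frac m3(1-P)$, so any orthonormal completions of these spinors may be used in \eqref{CS}. The four linear conditions $\cB(e_8x_i,y_j)=0$,
with $i=1,2$ and $j=3,4$, have a unit solution $e_8$. We take $y_i=e_8x_i$ and $x_j=e_8y_j$ for these indices.

Let $W$ be the span of $x_1,\ldots,x_4,y_1,\ldots,y_4$, and let $T$ equal $+1$ on $W$ and $-1$ on $W^\perp$. Then $T$ is symmetric and traceless and commutes with $\nu$ and $e_8$.
It is therefore a 4-form on $e_8^\perp$. Hence $h=\nu Te_8$ is a 3-form on $e_8^\perp$, and:
\[
-1=h^2=-||h||^2+\sum_j\iota_{e_j}h\wedge\iota_{e_j}h~~.
\]
The vanishing of the last sum is the Jacobi identity for the bracket $[X,Y]=\iota_Y\iota_Xh$ (this way of reading a Clifford square goes back to \cite{Kostant}). The
bracket leaves $g$ invariant, so $e_8^\perp$ is the orthogonal sum of its center and of compact simple ideals. The only compact simple Lie algebra of dimension at most seven is
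$\mathfrak{su}(2)$. Thus $h=a_1e_{123}+a_2e_{456}$ for some orthonormal $e_1,\ldots,e_6$, with $a_1\geq a_2\geq0$ and $a_1^2+a_2^2=1$. We choose $e_7$ so that the basis is positive.

The group $\mathrm{Spin}(3)\times\mathrm{Spin}(3)$ which rotates $(e_1,e_2,e_3)$ and $(e_4,e_5,e_6)$ commutes with $h$, $e_8$ and $\nu$. It therefore acts on the four-dimensional
space $W^+=W\cap S^+$. Each $\mathfrak{su}(2)$ factor acts faithfully, since its generators are invertible. The two images commute, so they intersect trivially and span $\mathfrak{so}(W^+)$.
Hence the group maps onto $\mathrm{SO}(W^+)$.

The restriction of $J$ to $W^+$ is a symmetric involution, and it is traceless because $J$ anticommutes with $e_{23}$. All such involutions are conjugate under $\mathrm{SO}(W^+)$. After rotating the
basis, we may assume that $J=+1$ on $x_1,x_2$ and $J=-1$ on $x_3,x_4$. The same then holds for the $y_i$, since $J$ commutes with $e_8$.

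By \eqref{bi}, $N$ now acts on the plane spanned by $x_i,y_i$ through the matrix
$\left(\begin{smallmatrix}\cos2t_i&\sin2t_i\\ \sin2t_i&-\cos2t_i\end{smallmatrix}\right)$, whose $+1$ eigenvector is $\xi_i$. This proves the formula for $P$. Finally, \eqref{equality} and \eqref{bi} give:
\begin{equation}
\label{UW}
U|_W=\frac m6(1-cL)~~,~~U|_{W^\perp}=\frac m3~~.
\end{equation}
This says that $U=\kappa-\frac m{12}(T+cL+cLT)$, which is the formula for $*F=12(U-\kappa)$. \epf

Separating ranks in \eqref{normal} shows that the fluxes are {\em linear} in the forms which appear in \eqref{BLsys}:
\begin{equation}
\label{linear}
\boxed{f=16\kappa P^{(1)}=\kappa\sum_{i=1}^4V_i~~,~~F=-16\kappa*\!P^{(4)}=-\kappa*\!\sum_{i=1}^4\Phi_i}~~.
\end{equation}
Conversely, suppose that $\dd\Delta=0$ and that \eqref{normal} holds, and set $W=\ker(T-1)$. Then \eqref{UW} holds, so:
\begin{equation}
\label{QW}
-\nu Q|_W=\frac m6(1-N)~~,~~-\nu Q|_{W^\perp}=\frac m6(2-\sigma e_8)~~.
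\end{equation}
Hence $\ker Q$ is the image of $P$.

\paragraph{A connection with skew torsion.} To treat the differential condition, we introduce:
\[
H\eqdef\frac1m\iota_fF~~,~~\nabla^H_X\eqdef\nabla_X+\frac14\iota_XH~~.
\]
The connection $\nabla^H$ on $S$ lifts the metric connection $\nabla^H_XY=\nabla_XY-\frac12\iota_Y\iota_XH$ on $TM$, whose torsion is $\Theta(X,Y)=-\iota_Y\iota_XH$. In an adapted basis we have $H=m\sigma h$. Set $\lambda_k\eqdef ma_k$ and:
\[
(I_1,I_2,I_3)\eqdef(e_{238},e_{318},e_{12})~~,~~(I_4,I_5,I_6)\eqdef(e_{568},e_{648},e_{45})~~.
\]
These six forms are antisymmetric, square to $-1$ and commute with $T$, $L$ and $e_8$. The two triples commute with each other. They satisfy $[I_1,I_2]=-2I_3$, $[I_4,I_5]=-2I_6$ and the cyclic permutations of
these relations. They therefore preserve $K=\mathrm{im}\,P$ and span the two simple ideals of $\mathfrak{so}(K)\simeq\mathfrak{so}(4)$.

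\paragraph{Proposition 4.} Suppose that $(P,f,F)$ has an adapted basis at a point. Then the restriction $B_X\eqdef(A_X-\frac14\iota_XH)|_K$ takes values in $K$. Writing $B_j=B_{e_j}$, we have:
\begin{equation}
\label{B}
\boxed{
\begin{aligned}
(B_1,B_2,B_3)&=-\tfrac12\lambda_1(I_1,I_2,\sigma I_3)~~,\\
(B_4,B_5,B_6)&=-\tfrac12\lambda_2(I_4,I_5,\sigma I_6)~~,~~B_7=B_8=0~~.
\end{aligned}}
\end{equation}

\pf Write $\equiv$ for equality of restrictions to $K$. This relation is preserved by left multiplication, and we have $T\equiv1$ and $cL\equiv1-\sigma e_8$. Let $F_j$ be the sum of those monomials of $-F/m$
which contain $e_j$, so that $\iota_{e_j}F=-me_jF_j$. For $j\leq7$, definition \eqref{AQ} gives:
\[
\frac4mA_{e_j}=e_jC_j~~,~~\mathrm{where}~~C_j=\nu(1-\sigma e_8)-F_j\equiv cJ-F_j\equiv cJT-F_j~~.
\]
Using \eqref{Fexp} and the identities $e_{1267}=-e_{1238}L$ and $e_{3457}=e_{4568}L$, we compute:
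\begin{align*}
C_1=C_2&\equiv-a_1e_{1238}(1+cL)\equiv a_1(\sigma e_{123}-2e_{1238})~~,\\
C_3&\equiv-a_1e_{1238}(1-cL)\equiv-\sigma a_1e_{123}~~,\\
C_4=C_5&\equiv-a_2e_{4568}(1+cL)\equiv a_2(\sigma e_{456}-2e_{4568})~~,\\
C_6&\equiv-a_2e_{4568}(1-cL)\equiv-\sigma a_2e_{456}~~.
\end{align*}
We also have $C_7\equiv0$, because $F_7=cJT$, and $\frac4mA_{e_8}=e_8\nu(1-T)\equiv0$. Subtracting $\frac1m\iota_{e_j}H=\sigma\iota_{e_j}h$ from $\frac4mA_{e_j}$ gives \eqref{B}. \epf

\paragraph{Proposition 5.} Let $(P,f,F)$ be smooth and admit an adapted basis at every point. Then $D$ preserves $K$ if and only if $\nabla^HP=0$. In that case $f$, $F$, $H$ and $B$ are
$\nabla^H$-parallel, and the curvatures of $D$ and $\nabla^H$ are related on $K$ by:
\begin{equation}
\label{curv}
\boxed{R^D(X,Y)\equiv R^H(X,Y)-\frac{c^2}2\big[\lambda_1^2\,e_{12}(X,Y)\,e_{12}+\lambda_2^2\,e_{45}(X,Y)\,e_{45}\big]}~~.
\end{equation}

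\pf On sections of $K$ we have $D=\nabla^H+B$, and $B$ preserves $K$. Thus $D$ preserves $K$ if and only if $\nabla^H$ does, which means $\nabla^HP=0$. Since $\nabla^H$ comes from a metric connection on $TM$, it
preserves $\nu$ and the ranks of forms. Hence \eqref{linear} shows that $f$ and $F$ are parallel, and so are $H$, $A$ and $B$. It follows that:
\[
R^D(X,Y)\equiv R^H(X,Y)+B_{\Theta(X,Y)}+[B_X,B_Y]~~.
\]
For $(X,Y)=(e_1,e_2)$ we have $\Theta=-\sigma\lambda_1e_3$, and the last two terms add up to $\frac12\lambda_1^2(\sigma^2-1)I_3$. For $(e_2,e_3)$ they add up to $\frac12\lambda_1^2(\sigma-\sigma)I_1=0$, and likewise for $(e_3,e_1)$. The
computation for the second triple is identical. Both terms vanish for all other pairs of basis vectors. \epf

In this situation, $\nabla^H$-parallel transport takes adapted bases to adapted bases with the same parameters. We may therefore take $\sigma$, $\lambda_1$ and $\lambda_2$ to be constant.

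\section{Application to compact eight-manifolds}
\label{sec:5}

\subsection{The case $s\geq5$}

\paragraph{Theorem 1.} Let $\kappa>0$. If the warp factor of a background has a local maximum, then:
\[
\boxed{s\leq4}~~.
\]
In particular, this holds when $M$ is compact, so the system \eqref{BLsys} then has no solution with $r\geq5$. If $M$ is compact and $s=4$, then $\Delta$ is constant.

\pf At a local maximum we have $\dd\Delta=0$ and $\Box\Delta\leq0$. If $s\geq5$, then \eqref{ker} and Corollary 1 with $r=5$ give $\Box\Delta\geq16\kappa^2/13$ at that point, a contradiction. If $s=4$, then Corollary 1 with $r=4$
gives $\Box e^{12\Delta}\geq0$ everywhere. A subharmonic function on a compact connected manifold is constant. \epf

\paragraph{Remark.} Some hypothesis on $\Delta$ is needed, since non-compact solutions with $s=8$ exist. The simplest is $\AdS_4\times S^7$ foliated by copies of $\AdS_3$; the full list is in \cite{LLM}.

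\subsection{The case $s=4$}

We first describe the factors which will appear. For $\lambda>0$, let $S^2(\lambda)$ be the round sphere of radius $1/\lambda$, with area form $w$. For $0<\sigma\leq1$, let $S^3_\sigma(\lambda)$ be the Berger sphere, that is, $\mathrm{SU}(2)$ with the
following metric and forms:
\[
\dd s^2=\frac1{\lambda^2}(\theta_1^2+\theta_2^2+\sigma^2\theta_3^2)~~,~~w=\frac1{\lambda^2}\theta_1\wedge\theta_2~~,~~\eta=\frac\sigma\lambda\theta_3~~.
\]
Here the $\theta_i$ are left-invariant, with $\dd\theta_1=-\theta_2\wedge\theta_3$ and cyclically. We write $w_k,\eta_k$ for these forms on the sphere with parameter $\lambda_k$. Let $Y_6$ denote a complete simply connected 6-manifold with holonomy
contained in $\mathrm{SU}(3)$ and K\"ahler form $\omega$. Let $Y_4$ denote a complete simply connected hyperk\"ahler 4-manifold, and let $\omega_1,\omega_2$ be two members of its triple of K\"ahler forms. Flat factors are allowed.

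\paragraph{Theorem 2.} Let $\kappa>0$ and consider a compact background with $s=4$. Then $\Delta$ is constant and there are constants:
\[
\lambda_1\geq\lambda_2\geq0~~,~~\lambda_1^2+\lambda_2^2=16\kappa^2~~,~~\sigma\in[0,1]~~,~~c=\sqrt{1-\sigma^2}
\]
such that the universal cover $\hat M$ is one of the following Riemannian products, where $z,z'$ are Euclidean coordinates:
\begin{itemize}
\item[(A)] $\sigma=0$, $\lambda_2=0$ and $\hat M=S^2(\lambda_1)\times Y_6$, with:
\[ f=0~~,~~F=-4\kappa\,w_1\wedge\omega~~. \]
\item[(B)] $\sigma=0$, $\lambda_2>0$ and $\hat M=S^2(\lambda_1)\times S^2(\lambda_2)\times Y_4$, with:
\[ f=0~~,~~F=-\lambda_1w_1\wedge\omega_1-\lambda_2w_2\wedge\omega_2-4\kappa\,w_1\wedge w_2~~. \]
\item[(C)] $\sigma>0$, $\lambda_2=0$ and $\hat M=S^3_\sigma(\lambda_1)\times Y_4\times\R$, with:
\[ f=4\kappa\sigma\,\dd z~~,~~F=-4\kappa\,w_1\wedge(\eta_1\wedge\dd z+c\,\omega_1)~~. \]
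\item[(D)] $\sigma>0$, $\lambda_2>0$ and $\hat M=S^3_\sigma(\lambda_1)\times S^3_\sigma(\lambda_2)\times\R^2$, with $f=4\kappa\sigma\,\dd z$ and:
\[ F=-\lambda_1w_1\wedge(\eta_1\wedge\dd z-c\,\eta_2\wedge\dd z')-\lambda_2w_2\wedge(\eta_2\wedge\dd z+c\,\eta_1\wedge\dd z')-4\kappa c\,w_1\wedge w_2~~. \]
\end{itemize}
Conversely, each of these products, suitably oriented and with constant $\Delta$, has $s=4$ and solves all field equations and the Bianchi identity of 11-dimensional supergravity. Every allowed value of $(\lambda_1,\lambda_2,\sigma)$
occurs for a compact $M$ on which the four spinors are globally defined.

\pf By Theorem 1, $\Delta$ is constant, so Section \ref{sec:4} applies. The bundle $K$ is preserved by $D$ and is $D$-flat. We work on $\hat M$, which is complete, and fix an adapted basis at a point $p$.

\medskip\noindent{\em 1. The splitting.} The holonomy group of $\nabla^H$ is connected. By Proposition 5 it preserves $K_p$, and $B:T_p\hat M\to\mathfrak{so}(K_p)$ is equivariant. The group acts on $K_p$ through $\mathrm{SO}(K_p)$, so it preserves each simple
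ideal of $\mathfrak{so}(K_p)$. It therefore preserves the kernels of the two corresponding components of $B$, and also their orthogonal complements $E_1$ and $E_2$. By \eqref{B}:
\[
E_1=\mathrm{span}(e_1,e_2,\sigma e_3)~~,~~E_2=\mathrm{span}(\lambda_2e_4,\lambda_2e_5,\sigma\lambda_2e_6)~~.
\]
Together with $E_0=(E_1\oplus E_2)^\perp$, these extend to $\nabla^H$-parallel distributions. Since $H$ is a section of $\wedge^3E_1\oplus\wedge^3E_2$, they are also $\nabla$-parallel (a standard argument for connections with skew torsion; see \cite{CMS}).
The de Rham theorem gives $\hat M=M_1\times M_2\times M_0$, with complete and simply connected factors. The components of $H$ are constant multiples of the volume forms of the three-dimensional factors, so $\nabla^H$ is a product connection.

\medskip\noindent{\em 2. The spheres.} For $X,Y\in E_1$, the endomorphism $R^H(X,Y)$ of $S$ is a 2-form on $E_1$. A non-zero 2-form in dimension at most three is invertible in the K\"ahler-Atiyah algebra. Since $R^D$ vanishes on $K$, relation \eqref{curv} forces:
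\begin{equation}
\label{R1}
R^H(X,Y)=\frac12c^2\lambda_1^2\,e_{12}(X,Y)\,e_{12}~~.
\end{equation}
On tangent vectors, this gives $R^H(e_1,e_2)e_2=c^2\lambda_1^2e_1$. If $\sigma=0$, then $\nabla^H=\nabla$ and $M_1=S^2(\lambda_1)$, with $w_1=e_{12}$.

Let $\sigma>0$. Then $e_3$ extends to a $\nabla^H$-parallel unit vector field on $M_1$. For $c=0$ this holds because $\nabla^H$ is flat on $M_1$. For $c>0$ it holds because $\R e_3$ is an eigenspace of the parallel quadratic form $-\tr_K(B_X^2)$ on $E_1$.
Any 1-form $Y$ satisfies:
\begin{equation}
\label{dY}
\dd Y=\sum_je_j\wedge\nabla^H_{e_j}Y-\iota_YH~~,
\end{equation}
so $\dd e_3=-\sigma\lambda_1e_{12}$. The form $\zeta=-(c^2\lambda_1/\sigma)e_3$ thus satisfies $\dd\zeta=c^2\lambda_1^2e_{12}$, which by \eqref{R1} is the curvature of the plane bundle $e_3^\perp\subset TM_1$. As $M_1$ is simply connected, $e_1,e_2$ extend to a global
orthonormal frame of this bundle with:
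\begin{equation}
\label{frame}
\nabla^He_1=-\zeta\otimes e_2~~,~~\nabla^He_2=\zeta\otimes e_1~~,~~\nabla^He_3=0~~.
\end{equation}
Now \eqref{dY} gives:
\begin{equation}
\label{MC}
\dd e_1=-\frac{\lambda_1}\sigma e_{23}~~,~~\dd e_2=-\frac{\lambda_1}\sigma e_{31}~~,~~\dd e_3=-\sigma\lambda_1e_{12}~~.
\end{equation}
These are the Maurer-Cartan equations for $(\theta_1,\theta_2,\theta_3)=\lambda_1(e_1,e_2,e_3/\sigma)$. Being complete and simply connected, $M_1$ is $S^3_\sigma(\lambda_1)$, with $w_1=e_{12}$ and $\eta_1=e_3$. When $\lambda_2>0$ the same argument applies to $M_2$, with
$w_2=e_{45}$ and $\eta_2=e_6$.

\medskip\noindent{\em 3. The remaining factor.} For $X\in E_0$ we have $\iota_XH=B_X=0$, so $D=\nabla$ on $K$ along $M_0$. The holonomy algebra of $M_0$ therefore lies in the annihilator $\mathfrak h\subset\wedge^2E_0$ of $K_p$. Elements of $\mathfrak h$ are antisymmetric, so they
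commute with $P$ and hence, by \eqref{linear}, with $f$ and $F$.

We will use the following fact. On an oriented 4-space with volume form $\nu_4$, a 2-form satisfies $\chi\nu_4=-*_4\chi$. Thus self-dual 2-forms annihilate the spinors on which $\nu_4=1$, while an anti-self-dual 2-form $\chi$ squares to $-2||\chi||^2$ on them. We now compute $\mathfrak h$.
\begin{itemize}
\item[(A)] Here $E_0=\mathrm{span}(e_3,\ldots,e_8)$ and $F=-me_{12}\omega$, with $\omega=e_{38}+e_{45}-e_{67}$. So $\mathfrak h$ lies in the commutant $\mathfrak u(3)$ of $\omega$. The space $K_p$ is defined by $e_{38}=e_{45}=-e_{67}$, or equivalently by $\omega^2=-9$, so $\mathfrak u(3)$ preserves it.
The elements $e_{38}-e_{45}$ and $e_{45}+e_{67}$ annihilate $K_p$, hence so does the whole simple algebra $\mathfrak{su}(3)$. Since $\omega$ does not, $\mathfrak h=\mathfrak{su}(3)$.
\item[(B)] Here $E_0=\mathrm{span}(e_3,e_6,e_7,e_8)$ and $e_{3678}\equiv1$. So $\mathfrak h$ is the $\mathfrak{su}(2)$ of self-dual forms. It fixes the anti-self-dual forms $\omega_1=e_{38}-e_{67}$ and $\omega_2=e_{68}+e_{37}$.
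\item[(C)] Here $E_0=\mathrm{span}(e_4,\ldots,e_8)$, the algebra $\mathfrak h$ fixes $e_8=\dd z$, and $e_{4567}\equiv1$. So $\mathfrak h$ is the $\mathfrak{su}(2)$ of self-dual forms on $\mathrm{span}(e_4,\ldots,e_7)$. It fixes $\omega_1=e_{45}-e_{67}$.
\item[(D)] Here $E_0=\mathrm{span}(e_7,e_8)$ and $\mathfrak h=0$. We set $e_7=\dd z'$ and $e_8=\dd z$.
\end{itemize}
This identifies $M_0$ in each case. By \eqref{Fexp}, the fluxes listed in the theorem agree with $f$ and $F$ at $p$. Both are $\nabla^H$-parallel, so they agree everywhere.

\medskip\noindent{\em 4. Existence of the spinors.} Start now from one of the listed products. Choose an orthonormal basis at one point by means of the identifications in steps 2 and 3, orient the product by this basis, and define $P$ there by \eqref{normal}. On a Berger factor, \eqref{MC} implies
\eqref{frame}, because a metric connection is determined by its torsion. Hence \eqref{R1} holds on the first sphere, and its analogue holds on the second.

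The holonomy algebra of $\nabla^H$ lies in $\R e_{12}+\R e_{45}+\mathfrak h$, which commutes with $P$. So $P$ extends to a $\nabla^H$-parallel field. Since $f$ and $F$ are parallel too, there is an adapted basis at every point. By \eqref{QW}, $\ker Q=\mathrm{im}\,P$. By Proposition 5, this bundle is preserved by $D$
and is $D$-flat. The product is simply connected, so $s=4$.

These spinors are invariant under translations in $z$ and $z'$. Taking $Y_6$ and $Y_4$ compact and making $z,z'$ periodic, with the periodic spin structure, gives the compact examples.

\medskip\noindent{\em 5. The field equations.} For constant $\Delta$, the Bianchi identity and field equations are (see \cite{fol,HLP}):
\begin{gather}
\dd f=\dd F=0~~,~~\dd*\!f=\tfrac12F\wedge F~~,~~\dd*\!F=f\wedge F~~,~~||F||^2+2||f||^2=3m^2~~,\label{eom}\\
\mathrm{Ric}(X,Y)=\tfrac12\langle\iota_XF,\iota_YF\rangle-\tfrac12f(X)f(Y)-\tfrac16\big(||F||^2-||f||^2\big)g(X,Y)~~.\label{Ric}
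\end{gather}
On $\nabla^H$-parallel forms, $\dd$ acts as the odd derivation $e_j\mapsto-\iota_{e_j}H$. This kills $e_{12}$, $e_{45}$, $e_7$ and $e_8$, sends $e_3$ to $-\sigma\lambda_1e_{12}$ and sends $e_6$ to $-\sigma\lambda_2e_{45}$. From \eqref{normal} and \eqref{Fexp} we get $\dd f=0$, $\dd*\!f=F\wedge F=0$ and:
\[
\dd F=-m\sigma c\,(a_1\lambda_2-a_2\lambda_1)\,e_{12457}=0~~,~~\dd*\!F=-m^2\sigma c\,(J+JT)\wedge e_8=f\wedge F~~.
\]
Since $||F||^2=m^2(1+2c^2)$ and $||f||^2=m^2\sigma^2$, the last equation in \eqref{eom} also holds.

No two monomials of \eqref{Fexp} share three indices, so the right hand side of \eqref{Ric} is diagonal. Its entries are $\frac12\lambda_k^2(1+c^2,1+c^2,\sigma^2)$ on the $k$-th triple of basis vectors and zero on $e_7,e_8$. This is the Ricci tensor of the product, because $S^3_\sigma(\lambda)$ has
principal Ricci curvatures $\frac12\lambda^2(2-\sigma^2,2-\sigma^2,\sigma^2)$, $S^2(\lambda)$ has Ricci curvature $\lambda^2$, and $M_0$ is Ricci-flat. \epf

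\paragraph{Remark.} Family (A) is the near-horizon geometry associated with the string of \cite{MSW}, and family (B) was found in \cite{KLMOP}. The round members of (C) with $Y_4$ flat, and those of (D), arise from brane intersections \cite{BPS}. Deformations of $\AdS_3\times S^3\times T^4$ which squash the sphere and preserve
chiral $\cN=4$ supersymmetry, as in (C), were studied in \cite{DLR}. Solutions with two squashed three-spheres were anticipated in \cite{KLMOP} and written explicitly in \cite{Noris}. Theorem 2 shows that these are the strata of a single two-parameter family and that nothing else occurs.

\section{Generalizations and conclusions}
\label{sec:6}

The results above also control the supersymmetries of opposite chirality.

\paragraph{Corollary 2.} A compact background satisfies $s'\leq4$. If $s=4$ and $s'>0$, then $s'=4$ and $\hat M$ is $S^3\times\R^5$ or $S^3\times S^3\times\R^2$, with round spheres and with the fluxes of Theorem 2 for $\sigma=1$. In particular, every compact background with more than twelve supercharges is covered
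by one of these.

\pf The operators \eqref{AQ} depend on $\kappa$, $f$ and $\nu$ only through $\kappa\nu$ and $f\nu$. Replacing $\kappa$ by $-\kappa$ is thus the same as replacing $(f,\nu)$ by $(-f,-\nu)$. This preserves \eqref{Ein}, so Theorem 1 gives $s'\leq4$.

Let $s=4$, and let $D',Q'$ be the operators for $-\kappa$. Then $-\nu Q'=-\nu Q-m/2$. By \eqref{QW}, this equals $-\frac m6(2+N)$ on $W$ and $-\frac m6(1+\sigma e_8)$ on $W^\perp$. Hence $s'>0$ requires $\sigma=1$, and then $T=-1$ on $\ker Q'$. For $\sigma=1$, reversing $e_3$, $e_6$ and $e_8$ gives an adapted basis for the primed system.

In case (C), Proposition 4 now shows that $D'=\nabla$ on $\ker Q'$ along $Y_4$. The curvature of $Y_4$ takes values in the self-dual forms, and a non-zero self-dual form acts injectively on spinors with $e_{4567}=-1$. So $s'>0$ forces $Y_4$ to be flat. In that case, and in case (D), the primed data belong to the list of Theorem 2, and so $s'=4$.

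Finally, $s+s'\geq7$ implies that one of $s,s'$ equals four and that the other is positive. The argument above applies, after exchanging the two systems if necessary. \epf

This refines the 11-dimensional part of the theorem of \cite{HLP}, without using homogeneity or the classification of Killing superalgebras. The cases $\cN=(n,8-n)$ are described as open in general in \cite{CM}. For smooth compact $M$, only $n=4$ occurs.

\paragraph{Non-compact internal spaces.} The classification in Theorem 2 remains valid when $M$ is only complete, provided that $\Delta$ attains its maximum and that the equation of motion of $\tilde G$ holds. Indeed, $\Delta$ is then constant by \eqref{sub} and the strong maximum principle. Apart from completeness, the only other use of compactness was to deduce
$\mathbf b=0$ from \eqref{divf}. But:
\[
\frac19\langle F,*F\rangle=\tr(\nu U^2)=\sum_{i=1}^4(\alpha_i^2-\beta_i^2)=-\frac{m^2}9\,\mathbf b~~,
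\]
so $\dd*\!f=\frac12F\wedge F$ gives $\dv f=-8\kappa^2\mathbf b$. Comparing with \eqref{divf} gives $\mathbf b=0$ once again.

\medskip

For compact $\AdS_3$ backgrounds, the program of \cite{BL} is thereby reduced to $s\leq3$. Rigidity fails for $s=2$, where there are many compact solutions with non-constant warp factor \cite{GMMW}. Our inequality does not decide whether it holds for $s=3$. We have not considered flux quantization, localized sources or
higher derivative corrections.

\begin{thebibliography}{99}
\bibitem{MS} D. Martelli, J. Sparks, {\em $G$-structures, fluxes and calibrations in M-theory}, hep-th/0306225.
\bibitem{BL} E. M. Babalic, C. I. Lazaroiu, {\em A generalization of Calabi-Yau fourfolds arising from M-theory compactifications}, arXiv:1411.3493.
\bibitem{fol} E. M. Babalic, C. I. Lazaroiu, {\em Foliated eight-manifolds for M-theory compactification}, arXiv:1411.3148.
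\bibitem{sing} E. M. Babalic, C. I. Lazaroiu, {\em Singular foliations for M-theory compactification}, arXiv:1411.3497.
\bibitem{land} E. M. Babalic, C. I. Lazaroiu, {\em The landscape of G-structures in eight-manifold compactifications of M-theory}, arXiv:1505.02270.
\bibitem{Ashmore} A. Ashmore, {\em $N=(2,0)$ AdS$_3$ solutions of M-theory}, arXiv:2209.10680.
\bibitem{HLP} A. S. Haupt, S. Lautz, G. Papadopoulos, {\em A non-existence theorem for $N>16$ supersymmetric AdS$_3$ backgrounds}, arXiv:1803.08428.
\bibitem{LLM} A. Legramandi, G. Lo Monaco, N. T. Macpherson, {\em All $\cN=(8,0)$ AdS$_3$ solutions in 10 and 11 dimensions}, arXiv:2012.10507.
\bibitem{CM} A. Conti, N. T. Macpherson, {\em $\cN=(4,4)$ supersymmetric AdS$_3$ solutions in $d=11$}, arXiv:2408.17303.
\bibitem{OWY} E. \'O Colg\'ain, J.-B. Wu, H. Yavartanoo, {\em Supersymmetric AdS$_3\times S^2$ M-theory geometries with fluxes}, arXiv:1005.4527.
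\bibitem{KLMOP} \"O. Kelekci, Y. Lozano, J. Montero, E. \'O Colg\'ain, M. Park, {\em Large superconformal near-horizons from M-theory}, arXiv:1602.02802.
\bibitem{MSW} J. Maldacena, A. Strominger, E. Witten, {\em Black hole entropy in M-theory}, hep-th/9711053.
\bibitem{BPS} H. J. Boonstra, B. Peeters, K. Skenderis, {\em Brane intersections, anti-de Sitter spacetimes and dual superconformal theories}, hep-th/9803231.
\bibitem{DLR} S. Detournay, J. M. Lapan, M. Romo, {\em SUSY enhancements in (0,4) deformations of AdS$_3$/CFT$_2$}, arXiv:1109.4186.
\bibitem{Noris} R. Noris, {\em Supersymmetric warped AdS$_3$ solutions in eleven-dimensional supergravity}, arXiv:2611.21727.
\bibitem{CLS} V. Cort\'es, C. I. Lazaroiu, C. S. Shahbazi, {\em Spinors of real type as polyforms and the generalized Killing equation}, arXiv:1911.08658.
\bibitem{Kostant} B. Kostant, {\em A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. {\bf 100} (1999) 447.
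\bibitem{CMS} R. Cleyton, A. Moroianu, U. Semmelmann, {\em Metric connections with parallel skew-symmetric torsion}, arXiv:1807.00191.
\bibitem{GMMW} J. P. Gauntlett, O. A. P. Mac Conamhna, T. Mateos, D. Waldram, {\em New supersymmetric AdS$_3$ solutions}, hep-th/0608055.
\end{thebibliography}

\end{document}
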